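\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Recognizing possible Condorcet winners from position matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
  The position matrix of an election records how many voters put each alternative in each position.
  This paper determines the complexity of deciding whether a given position matrix is compatible with a Condorcet winner, a problem introduced by Boehmer et al.\ (2023).
  We show that it is NP-complete for every fixed number of voters from three upward, whether or not the winner is specified in advance.
  For a specified alternative, it is NP-hard even to distinguish a possible victory by a constant fraction of the electorate from an unavoidable defeat by a constant fraction.
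  In contrast, the problem is solvable in polynomial time if only the relative frequencies are prescribed.
\end{abstract}

\section{Introduction}

The result of a ranked vote is often summarized by a \textit{position matrix}, which reports how many times each alternative is ranked first, second, and so on.
This summary suffices to compute the winner under plurality, the Borda rule, and every other scoring rule.
It does not suffice to find a Condorcet winner, that is, an alternative that defeats each of its rivals by a majority.
Table \ref{tab:example} shows two profiles with five voters.
In both, A and B are each ranked first twice, second twice, and last once, while C is ranked first once, second once, and last three times.
Yet A is the Condorcet winner on the left and B is the Condorcet winner on the right.

\begin{table}[h]
  \centering
  \caption{Two profiles with the same position matrix (each column is one voter)}
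  \label{tab:example}
  \begin{tabular}{|c|c|c|c|c|} \hline
    A & B & A & B & C \\ \hline
    B & A & B & C & A \\ \hline
    C & C & C & A & B \\ \hline
  \end{tabular}
  \qquad
  \begin{tabular}{|c|c|c|c|c|} \hline
    A & B & A & B & C \\ \hline
    B & A & C & A & B \\ \hline
    C & C & B & C & A \\ \hline
  \end{tabular}
\end{table}

The matrix still carries some information about majorities.
In the example, C cannot be a Condorcet winner, because a majority ranks it last.
It is therefore natural to ask which alternatives a position matrix leaves as \textit{possible} Condorcet winners, and whether it leaves any.
\citet{boehmer2023} introduced this problem.
They gave a necessary condition and studied the problem experimentally.
To our knowledge, its computational complexity has remained open.

There are reasons to expect an efficient test.
A profile with a given position matrix is just a decomposition of a regular bipartite graph into perfect matchings, and such a decomposition is easy to find.
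Moreover, if the electorate may be replicated, the question reduces to a small linear program (Proposition \ref{prop:lp}).

Our main theorem shows that no efficient test exists unless P${}={}$NP.
For every fixed number $n\ge 3$ of voters, it is NP-complete to decide whether a given alternative is a possible Condorcet winner, and also whether any alternative is (Theorem \ref{thm:main}).
Since the problem is trivial for one or two voters, this settles every electorate size.
The difficulty is not confined to close contests.
For some constant $\varepsilon>0$, it is NP-hard to distinguish matrices at which an alternative can obtain a share $\frac12+\varepsilon$ against every rival from those at which some rival always holds it to $\frac12-\varepsilon$ (Theorem \ref{thm:gap}).

Our study relates to two strands of literature.
The first compares positional and pairwise information.
It goes back to the observation of \citet{condorcet1785} that scoring rules may fail to elect a Condorcet winner; see also \citet{fishburn1974} and \citet{saari1989}.
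These studies describe how far the two kinds of information can disagree.
We show that it is hard to determine exactly what one kind permits about the other.

The second strand studies position matrices in their own right.
They underlie the maps of elections of \citet{szufa2020}, which treat elections with the same matrix as identical.
The closest work to ours is \citet{boehmer2023}.
Besides posing our problem, they proved that counting the elections with a given matrix is \#P-complete for three voters, by identifying these elections with edge colorings of a cubic bipartite graph.
We use the same identification.
Our additional step is to show that the majority requirement can force the colors of chosen edges, so that a theorem of \citet{fiala2003} applies.
The proof of Theorem \ref{thm:gap} adapts the two-commodity flow construction of \citet{even1976}, balanced by a third commodity as in \citet{vygen1995}.

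Section \ref{sec:model} sets out the definitions.
Section \ref{sec:result} states the results and explains the constructions.
Section \ref{sec:conc} closes with an open question.
The proofs are in the Appendix.

\section{Model}
\label{sec:model}

Let $X$ be a set of $m\ge 2$ alternatives.
A \textbf{\textit{vote}} is a bijection from $X$ to the positions $\{1,\dots,m\}$, where position $1$ is the best.
A \textbf{\textit{profile}} $R$ is a list of $n$ votes.
We write $N_R(x,y)$ for the number of votes in $R$ that place $x$ above $y$, and say that $x$ \textbf{\textit{beats}} $y$ if $N_R(x,y)>n/2$.
A \textbf{\textit{Condorcet winner}} is an alternative that beats all the others.

A \textbf{\textit{position matrix}} for $n$ voters is a nonnegative integer matrix $P=(P(x,j))$, indexed by alternatives and positions, all of whose rows and columns sum to $n$.
A profile \textbf{\textit{realizes}} $P$ if exactly $P(x,j)$ of its votes place $x$ in position $j$, for all $x$ and $j$.
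We also regard $P$ as an $n$-regular bipartite multigraph with $P(x,j)$ edges between $x$ and $j$.
A realization is then a partition of the edges into $n$ perfect matchings.
By the theorem of \citet{konig1916}, every regular bipartite multigraph has a partition into perfect matchings.

For $c\in X$, let
\[
  v(P,c)=\max_{R\text{ realizes }P}\ \min_{y\neq c}N_R(c,y).
\]
We call $c$ a \textbf{\textit{possible Condorcet winner}} at $P$ if $v(P,c)>n/2$, that is, if $c$ is the Condorcet winner in some realization of $P$.

\section{Main results}
\label{sec:result}

We first record some elementary facts that mark the tractable side of the problem.
Group the votes by the position $p$ of $c$, and let $Y^p$ be the position matrix of group $p$.
This leads to the problem of maximizing $w$ subject to
\begin{equation}
  \label{eq:lp}
  \begin{aligned}
    &Y^p\ge 0,\quad Y^p(c,p)=P(c,p) &&\text{for all } p,\\
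    &\text{every row and column of $Y^p$ sums to } P(c,p) &&\text{for all } p,\\
    &\textstyle\sum_p Y^p=P,\\
    &\textstyle\sum_p\sum_{j>p}Y^p(y,j)\ge w &&\text{for all } y\neq c.
  \end{aligned}
\end{equation}
By K\H{o}nig's theorem, the optimum over integer matrices $Y^p$ is $v(P,c)$.
In particular, the problems in Theorem \ref{thm:main} below belong to NP.
Let $v^*(P,c)$ be the optimum over real matrices, which linear programming finds in polynomial time.

\begin{proposition}
  \label{prop:lp}
  For every position matrix $P$ for $n$ voters and every alternative $c$,
  \begin{itemize}
    \item[(1)] $v^*(P,c)-m^2<v(P,c)\le v^*(P,c)$;
    \item[(2)] $c$ is a possible Condorcet winner at $tP$ for some positive integer $t$ if and only if $v^*(P,c)>n/2$;
    \item[(3)] if $c$ occupies at most two distinct positions, then $v(P,c)=\lfloor v^*(P,c)\rfloor$.
  \end{itemize}
\end{proposition}

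Thus the problem is easy when only relative frequencies are given, and when the contender appears in at most two positions.
Our main result shows that it becomes hard in the smallest case beyond this.

\begin{theorem}
  \label{thm:main}
  Fix any $n\ge 3$. Given a position matrix $P$ for $n$ voters, it is NP-complete to decide
  \begin{itemize}
    \item[(1)] whether a specified alternative is a possible Condorcet winner at $P$, and
    \item[(2)] whether some realization of $P$ has a Condorcet winner.
  \end{itemize}
\end{theorem}

For $n\le 2$, a Condorcet winner is an alternative ranked first by everyone, so the bound on $n$ is sharp.
Reversing the order of the positions gives the same theorem for Condorcet losers.
The construction also applies to familiar majoritarian rules.
Recall that the Copeland rule selects the alternatives that beat the most rivals, and the maximin rule selects the alternatives $x$ that maximize $\min_{y\neq x}N_R(x,y)$.

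\begin{corollary}
  \label{cor:rules}
  For each of the Copeland and maximin rules, it is NP-complete to decide whether a specified alternative is the unique winner in some realization of a three-voter position matrix.
\end{corollary}

In the matrices behind Theorem \ref{thm:main}, the decisive contests turn on one vote.
One might hope that in large electorates a clear victory can at least be told apart from a clear defeat.
By Proposition \ref{prop:lp}(1), this is so when $n$ is much larger than $m^2$.
It fails in general.

\begin{theorem}
  \label{thm:gap}
  There is a constant $\varepsilon>0$ such that, given a position matrix $P$ for $n$ voters and an alternative $c$, it is NP-hard to distinguish
  \[
    v(P,c)\ge\left(\tfrac12+\varepsilon\right)n
    \qquad\text{from}\qquad
    v(P,c)\le\left(\tfrac12-\varepsilon\right)n.
  \]
  This holds even if the entries of $P$ are written in unary.
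\end{theorem}

We now outline the two constructions.

\paragraph{The three-voter case.}
Suppose that $c$ is ranked first in one vote and occupies two different lower positions in the others.
Call these votes white, red, and blue, in order of the position of $c$.
The remaining positions fall into three zones: $H$, above the red position of $c$; $M$, between its red and blue positions; and $L$, below its blue position.
A rival beats $c$ exactly when it is above $c$ in both the red and the blue vote.

Consider a rival that appears twice in one position and once in another.
Table \ref{tab:zones} shows whether $c$ beats it, depending on the zones of these positions and on which vote contains the single appearance.
The first row forces an edge to be red.
The other two rows, applied in series, force an edge to be blue.
With these devices we can encode any partial edge coloring of a cubic bipartite graph, so that $c$ is a possible Condorcet winner if and only if the coloring can be completed.
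For $n>3$, we add votes that rank $c$ first or last, together with dummy edges that are forced to be neither red nor blue.

\begin{table}[h]
  \centering
  \caption{Does $c$ beat a rival with one repeated position and one single position?}
  \label{tab:zones}
  \begin{tabular}{|c|c|c|c|c|} \hline
    Repeated & Single & \multicolumn{3}{c|}{Vote containing the single position} \\ \cline{3-5}
    position & position & \quad red \quad & \quad blue \quad & white \\ \hline
    $H$ & $M$ & yes & no & no \\ \hline
    $M$ & $H$ & no & yes & yes \\ \hline
    $H$ & $L$ & yes & yes & no \\ \hline
  \end{tabular}
\end{table}

\paragraph{The large-margin case.}
Give every alternative a ``home'' position, and draw an arc from $x$ to $y$ whenever $x$ is placed at the home of $y$.
A vote then becomes a collection of disjoint cycles.
We arrange that each vote in which $c$ is not last traces a path through an acyclic network.
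The position of $c$ records where the path starts, and the positions of two rivals record where it ends.
To beat both rivals, $c$ needs almost all paths to join prescribed terminals, and this is possible only if a given Boolean formula is almost satisfiable.

\section{Conclusion}
\label{sec:conc}

A position matrix determines the outcome of every scoring rule, but deciding whether it allows a Condorcet winner is NP-complete for every electorate of at least three voters.
The hardness comes from the indivisibility of votes: it disappears under unlimited replication, but for a specified contender it survives a promise of constant relative margins.
Our reductions make the contender face at least two critical rivals at once.
We leave open whether the largest value of a single count $N_R(x,y)$ over all realizations can be computed in polynomial time.
A positive answer would give an efficient test for being the Condorcet winner in \textit{every} realization.

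\section*{Appendix: Proofs}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Proposition \ref{prop:lp}}

(1) The upper bound is immediate.
Take an optimal real solution of \eqref{eq:lp}.
By the theorem of \citet{birkhoff1946}, each $Y^p$ is a nonnegative combination of permutation matrices, all of which place $c$ in position $p$.
Hence there are nonnegative weights on votes whose weighted position matrix is $P$ and under which $c$ has support at least $v^*(P,c)$ against each rival.

Associate with each vote its permutation matrix together with the $m-1$ indicators of ``$c$ is above $y$.''
These vectors span a space of dimension at most $(m-1)^2+1+(m-1)\le m^2$.
By Carath\'eodory's theorem for cones, we may assume that at most $m^2$ weights are positive.
Round them down.
Each support of $c$ falls by less than $m^2$.
The unused part of $P$ is a nonnegative integer matrix with equal row and column sums, so K\H{o}nig's theorem completes the profile.

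(2) Since $v^*(tP,c)=t\,v^*(P,c)$, part (1) gives
\[
  t\,v^*(P,c)-m^2<v(tP,c)\le t\,v^*(P,c).
\]
If $v^*(P,c)\le n/2$, then $v(tP,c)\le tn/2$ for all $t$.
Otherwise, $v(tP,c)>tn/2$ for large $t$.

(3) If $c$ occupies one position, the matrices in \eqref{eq:lp} are determined and integral.
Suppose that it occupies two positions $p<q$.
Write $Y=Y^q$, so that $Y^p=P-Y$.
The constraints become $0\le Y\le P$, prescribed integer values for $Y(c,q)$ and for the row and column sums of $Y$, and
\[
  \sum_{p\le j<q}Y(y,j)\le n-w-\sum_{j<p}P(y,j)\qquad\text{for all } y\neq c.
\]
For integer $w$, this is a flow problem from rows to columns with integer bounds: the entries of row $y$ in columns $p,\dots,q-1$ pass through one additional arc with the displayed capacity.
It is feasible for $w=\lfloor v^*(P,c)\rfloor$, and therefore has an integer solution. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:rules}}

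We use the following result.

\begin{theorem}[\citealp{fiala2003}]
  \label{thm:fiala}
  Given a cubic bipartite graph in which some edges are assigned one of three colors, it is NP-complete to decide whether the assignment extends to a proper $3$-coloring of all the edges.
\end{theorem}

Take such a graph $G$, and call the colors red, blue, and white.
Fix $n\ge3$ and let $k=\lceil n/2\rceil-1$.
Then $k\ge1$ and $n-k-1\ge1$, and $c$ beats $y$ if and only if $y$ is above $c$ in at most $k$ votes.

The matrix $P$ has two blocks, with no edges between them.
The \textit{special} block has seven alternatives $c,g,d_1,d_2,e_1,e_2,\ell$ and seven positions $\pi_1,\dots,\pi_7$.
The other alternatives and positions are \textit{ordinary}.
Each ordinary position belongs to one of three zones $H$, $M$, and $L$.
From best to worst, the positions are ordered as
\[
  \pi_1,\ \pi_2,\ H,\ \pi_3,\ M,\ \pi_4,\ L,\ \pi_5,\ \pi_6,\ \pi_7,
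\]
with an arbitrary order within each zone.

\subsubsection{The special block}

Let the special block be the position matrix of the $n$ partial votes in Table \ref{tab:special}.

\begin{table}[h]
  \centering
  \caption{The special block}
  \label{tab:special}
  \begin{tabular}{|l|c|c|c|c|c|c|c|c|} \hline
    Vote & Number & $\pi_1$ & $\pi_2$ & $\pi_3$ & $\pi_4$ & $\pi_5$ & $\pi_6$ & $\pi_7$ \\ \hline
    top & $n-k-1$ & $c$ & $g$ & $d_1$ & $d_2$ & $e_1$ & $e_2$ & $\ell$ \\ \hline
    red & $1$ & $e_2$ & $g$ & $c$ & $d_2$ & $e_1$ & $d_1$ & $\ell$ \\ \hline
    blue & $1$ & $e_1$ & $d_2$ & $d_1$ & $c$ & $g$ & $e_2$ & $\ell$ \\ \hline
    bottom & $k-1$ & $\ell$ & $g$ & $d_1$ & $d_2$ & $e_1$ & $e_2$ & $c$ \\ \hline
  \end{tabular}
\end{table}

\noindent\textbf{Claim 1.} In every realization of $P$, the special alternatives are placed as in Table \ref{tab:special}, up to the order of the votes.

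\begin{proof}
  The available positions are
  \[
    g:\pi_2,\pi_5;\quad d_1:\pi_3,\pi_6;\quad d_2:\pi_2,\pi_4;\quad
    e_1:\pi_1,\pi_5;\quad e_2:\pi_1,\pi_6;\quad \ell:\pi_1,\pi_7.
  \]
  Take any vote.
  If $c$ is at $\pi_3$, then $d_1,e_2,e_1,\ell,g,d_2$ are successively forced to $\pi_6,\pi_1,\pi_5,\pi_7,\pi_2,\pi_4$.
  If $c$ is at $\pi_4$, then $d_2,g,e_1,e_2,d_1,\ell$ are successively forced to $\pi_2,\pi_5,\pi_1,\pi_6,\pi_3,\pi_7$.
  If $c$ is at $\pi_1$ or $\pi_7$, then $\ell$ takes the other of these two positions, and $e_1,e_2,g,d_1,d_2$ are forced to $\pi_5,\pi_6,\pi_2,\pi_3,\pi_4$.
  Thus the position of $c$ determines the row of the table, and $P$ prescribes how often $c$ takes each position.
\end{proof}

The ordinary block will be an $n$-regular bipartite multigraph $\Gamma$.
A \textit{marking} of such a graph colors its edges red, blue, or white so that every vertex meets exactly one red edge and exactly one blue edge.
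An alternative is \textit{bad} if its red edge goes to $H$ and its blue edge goes to $H\cup M$.
A marking is \textit{valid} if no alternative is bad.\medskip

\noindent\textbf{Claim 2.} No alternative other than $c$ is a possible Condorcet winner at $P$. Moreover, $c$ is one if and only if $\Gamma$ has a valid marking.

\begin{proof}
  Take any realization, and apply Claim 1.
  The special alternatives above $c$ are $e_2,g$ in the red vote and $e_1,d_2,d_1$ in the blue vote.
  These lists are disjoint, so each special rival is above $c$ at most $(k-1)+1$ times and is beaten by $c$.
  Each ordinary alternative is beaten by $g$, which occupies $\pi_2$ in $n-1>n/2$ votes.
  This proves the first statement.

  The red and blue votes define a marking of $\Gamma$.
  An ordinary alternative is below $c$ in all top votes and above $c$ in all $k-1$ bottom votes.
  Hence $c$ fails to beat it exactly when it is above $c$ in both the red and the blue vote, that is, when it is bad.
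  Conversely, every marking arises from a realization, because its white edges form an $(n-2)$-regular bipartite multigraph and so split into $n-2$ perfect matchings.
\end{proof}

\subsubsection{Forcing the color of an edge}

Let $xp$ be an edge between an alternative $x$ and a position $p$.
To \textit{subdivide} it, add a position $u$ and an alternative $a$, and replace $xp$ with one edge $xu$, one edge $ap$, and $n-1$ parallel edges $au$.
The graph remains bipartite and $n$-regular.
In any marking, $xu$ and $ap$ have the same color, because $u$ and $a$ meet the same multiset of colors and share their other $n-1$ edges.
Conversely, any color of $xp$ can be given to these two edges and extended to the parallel edges.

Suppose that $p\in L$.
We define three replacements for $xp$, which we call \textit{locks}.
The first two are obtained by subdividing three times in a row.
They have new alternatives $a_1,a_2,a_3$, new positions $u_1,u_2,u_3$, single edges
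\[
  xu_1,\quad a_1u_2,\quad a_2u_3,\quad a_3p,
\]
and $n-1$ parallel edges $a_iu_i$ for each $i$.
\begin{itemize}
  \item In the \textit{red lock}, $u_1\in L$, $u_2\in H$, and $u_3\in M$.
  \item In the \textit{blue lock}, $u_1\in L$, $u_2\in M$, and $u_3\in H$.
  \item For the \textit{white lock}, subdivide $xp$ once, with $u\in L$. Then replace one of the $n-1\ge2$ parallel edges $au$ with a red lock and another with a blue lock.
\end{itemize}
In any marking, the two edges that attach a lock to $x$ and $p$ have a common color, which we call its \textit{outer color}.
The edge attached to $x$ always goes to $L$.\medskip

\noindent\textbf{Claim 3.} A lock can be marked so that none of its new alternatives is bad if and only if its outer color is the color in its name.

\begin{proof}
  In a red or blue lock, all four single edges have the outer color.
  An alternative with no edge to $H$ is never bad.
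  Neither is one with $n-1$ edges to $L$, since a bad alternative needs two edges outside $L$.

  In the red lock, this leaves only $a_2$, which has $n-1$ edges to $H$ and one to $M$.
  It is not bad exactly when its edge to $M$ is red.

  In the blue lock, it leaves $a_2$ and $a_3$.
  The former has $n-1$ edges to $M$ and one to $H$, so it is bad exactly when the outer color is red.
  The latter has $n-1$ edges to $H$ and one to $L$, so it is bad exactly when the outer color is white.
  Only blue remains.

  In the white lock, $a$ has edges only to $L$ and is never bad.
  The two inner locks avoid bad alternatives exactly when they carry the red and the blue edge of $a$, respectively.
  This can be arranged if and only if the outer color is white.
\end{proof}

\subsubsection{The ordinary block}

Regard one side of $G$ as alternatives and the other side as positions in $L$.
The two sides have equal size because $G$ is regular.
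Choose a bijection between them, and add $n-3$ parallel dummy edges between each matched pair, with prescribed color white.
The resulting multigraph $G'$ is $n$-regular.
Each vertex meets three edges of $G$.
Hence the markings of $G'$ that respect all prescribed colors correspond exactly to the proper $3$-edge-colorings of $G$ that extend the given assignment.

Let $\Gamma$ be obtained from $G'$ by replacing each edge that has a prescribed color with the lock of that color.
The alternatives of $G'$ still have edges only to $L$, so they are never bad.
By Claim 3, $\Gamma$ has a valid marking if and only if $G'$ has a marking that respects the prescribed colors.
By Claim 2, both questions in Theorem \ref{thm:main} therefore have the same answer as the instance of Theorem \ref{thm:fiala}.
The construction takes polynomial time, and membership in NP was noted in Section \ref{sec:result}.
This proves Theorem \ref{thm:main}. \qed

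\begin{proof}[Proof of Corollary \ref{cor:rules}]
  A realization serves as a certificate, so both problems are in NP.
  Use the matrix above with $n=3$.
  A Condorcet winner is the unique winner under both rules.
  Take a realization in which $c$ is not the Condorcet winner.
  Then $c$ beats at most $m-2$ rivals and has maximin score at most $1$.
  By Table \ref{tab:special}, $g$ beats all $m-2$ of its rivals other than $c$, and it is above $c$ in the red vote.
  Thus $g$ scores at least as much as $c$ under both rules.
  Hence $c$ is the unique winner in a realization if and only if it is the Condorcet winner there.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

We use the following consequence of the PCP theorem.

\begin{theorem}[\citealp{feige1998}]
  \label{thm:feige}
  There is a constant $\delta\in(0,1)$ with the following property.
  Given a CNF formula with three distinct variables in each clause and five occurrences of each variable, it is NP-hard to distinguish the case where it is satisfiable from the case where every assignment violates at least a fraction $\delta$ of the clauses.
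\end{theorem}

Take such a formula with $r$ variables and $h=5r/3$ clauses, and let $\gamma=\lfloor\delta h/6\rfloor$.
Formulas of bounded size can be decided directly, so we may assume that $\gamma\ge4$.

\subsubsection{The network}

We construct a directed multigraph $D$ with distinguished vertices $s_1,s_2,s_3,g_1,g_2,t$.
\begin{enumerate}
  \item For each clause $K$ and each literal $\lambda\in K$, create two vertices and an \textit{occurrence arc} $p_{K\lambda}\to q_{K\lambda}$.
  \item For each variable $x$, create vertices $x^-,x^+$ and arcs $s_1\to x^-$ and $x^+\to g_1$.
  For each of its two literals $\lambda$, join the occurrence arcs of $\lambda$ by new arcs into a path from $x^-$ to $x^+$, called the \textit{track} of $\lambda$.
  If $\lambda$ does not occur, its track is a single arc.
  \item For each clause $K$, create vertices $K^-,K^+$, arcs $s_2\to K^-$ and $K^+\to g_2$, and arcs $K^-\to p_{K\lambda}$ and $q_{K\lambda}\to K^+$ for each $\lambda\in K$.
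  \item Add $r$ paths of length two from $g_1$ to $g_2$, with distinct new middle vertices.
  \item At each vertex $z\notin\{s_1,s_2,s_3,t\}$, make the indegree and outdegree equal by adding either arcs $s_3\to z$ or arcs $z\to t$.
\end{enumerate}
The last step adds no arc at $g_1$, and it adds $r+h$ arcs from $g_2$ to $t$.
The graph $D$ is acyclic and has $O(h)$ arcs.
Let $n_0$ be the total outdegree of $s_1,s_2,s_3$.
Then $h\le n_0=O(h)$.
Since $D$ is acyclic and balanced away from the sources and $t$, its arcs split into $n_0$ paths from the sources to $t$.
In particular, all indegrees and outdegrees are at most $n_0$.

Call such a partition of the arcs a \textit{routing}.
Given a routing, let $a$ be the number of its paths that start at $s_1$ and avoid $g_1$.
Let $b$ be the number that start at $s_1$ or $s_2$ and avoid $g_2$.\medskip

\noindent\textbf{Claim 4.} If the formula is satisfiable, some routing has $a=b=0$. If every assignment violates at least $\delta h$ clauses, every routing has $\max\{a,b\}\ge\gamma$.

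\begin{proof}
  Take a satisfying assignment.
  For each variable, route a path from $s_1$ along the track of its false literal, and then through $g_1$ and $g_2$ to $t$.
  For each clause $K$, choose a true literal $\lambda\in K$ and route a path through $s_2,K^-,p_{K\lambda},q_{K\lambda},K^+,g_2,t$.
  These paths can be taken arc-disjoint, and they use all arcs leaving $s_1$ and $s_2$.
  The remaining graph is acyclic and balanced away from $s_3$ and $t$, so it splits into paths from $s_3$ to $t$.

  For the second statement, take any routing.
  A path from $s_1$ that leaves a track before its end cannot reach $g_1$.
  Hence the $r-a$ paths from $s_1$ through $g_1$ each follow a whole track, and these tracks belong to distinct variables.
  Make the corresponding literals false, and set the other $a$ variables arbitrarily.

  Exactly $r+h-b$ paths from $s_1$ or $s_2$ visit $g_2$, and at most $r$ of them come from $g_1$.
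  Thus at least $h-b$ of them enter $g_2$ from a vertex $K^+$, each for a different clause $K$.
  Such a path avoids $g_1$ and uses an occurrence arc $p_{K\lambda}\to q_{K\lambda}$.
  By arc-disjointness, the track of $\lambda$ is not one of the $r-a$ tracks above.
  Therefore either $\lambda$ is true or its variable is one of the $a$ set arbitrarily.
  The assignment thus violates at most $b+5a$ clauses, and $\delta h\le b+5a\le6\max\{a,b\}$.
\end{proof}

\subsubsection{The position matrix}

Let $n=2n_0-\gamma$; note that $\gamma\le n_0$.
Extend $D$ as follows.
\begin{enumerate}
  \item Add a vertex $c$ and $n_0$ arcs $t\to c$. For each $i$, add as many arcs $c\to s_i$ as $s_i$ has outgoing arcs in $D$.
  \item For each $i$, add distinct dummy vertices $y$, each with one arc $s_i\to y$ and one arc $y\to s_i$, until $s_i$ has indegree and outdegree $n$.
  \item At every other vertex, add loops until its indegree and outdegree are $n$.
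\end{enumerate}
The alternatives are the vertices of this graph.
Give each a distinct \textit{home} position.
The homes of $s_3,g_2,s_2,g_1,s_1$ are $1,2,3,4,5$, respectively, the home of $c$ is the last position, and the other homes are arbitrary.
Let $P(x,j)$ be the number of arcs from $x$ to the vertex with home $j$.
Then $P$ is a position matrix for $n=O(h)$ voters and $O(h)$ alternatives.
Its realizations are the partitions of the arcs into $n$ spanning collections of vertex-disjoint cycles.\medskip

\noindent\textbf{Claim 5.} Every realization $R$ of $P$ induces a routing, and every routing is induced by some realization. Moreover,
\[
  N_R(c,g_1)=n_0-a,\qquad N_R(c,g_2)=n_0-b,\qquad N_R(c,y)\ge n_0-1\ \text{ for } y\notin\{c,g_1,g_2\}.
\]

\begin{proof}
  In $n-n_0$ votes, $c$ uses a loop and is ranked last.
  In each of the other $n_0$ votes, the cycle through $c$ consists of an arc $c\to s_i$, a path in $D$ from $s_i$ to $t$, and an arc $t\to c$.
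  Every cycle avoiding $c$ is a loop or a two-cycle through a dummy vertex, and so uses no arc of $D$.
  Hence the $n_0$ paths form a routing.

  Conversely, take a routing.
  Close its paths into cycles through $c$, and assign them to $n_0$ different votes.
  In each of the $n$ votes, cover each uncovered $s_i$ by an unused two-cycle through a dummy vertex, and cover all remaining vertices by loops.
  Since all degrees equal $n$, this uses each arc exactly once.

  Now consider a vote in which $c$ is not last.
  Then $c$ is in position $5$, $3$, or $1$, according as the path starts at $s_1$, $s_2$, or $s_3$.
  If $g_i$ lies on the path, it is placed at the home of its successor, which is below position $5$.
  Otherwise it is at its own home.
  Thus $g_1$ is above $c$ in exactly $a$ of these $n_0$ votes, and $g_2$ is above $c$ in exactly $b$ of them.
  Finally, every vertex other than $c,g_1,g_2$ has at most one arc into $\{s_1,s_2,s_3,g_1,g_2\}$.
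  It therefore appears in the first five positions at most once, and is above $c$ in at most one of these votes.
\end{proof}

We have $n_0=n/2+\gamma/2$.
By Claims 4 and 5, if the formula is satisfiable, then
\[
  v(P,c)\ge n_0-1\ge\frac n2+\frac\gamma4.
\]
If every assignment violates at least $\delta h$ clauses, then
\[
  v(P,c)\le n_0-\gamma=\frac n2-\frac\gamma2.
\]
Since $\gamma\ge\delta h/12$ and $n=O(h)$, there is a constant $\varepsilon>0$, independent of the formula, with $\gamma/4\ge\varepsilon n$.
Theorem \ref{thm:gap} now follows from Theorem \ref{thm:feige}. \qed

\begin{thebibliography}{99}

\bibitem[Birkhoff(1946)]{birkhoff1946}
Birkhoff, G. (1946) ``Tres observaciones sobre el \'algebra lineal,'' \textit{Universidad Nacional de Tucum\'an, Revista, Serie A}, 5, 147--151.

\bibitem[Boehmer et~al.(2023)]{boehmer2023}
Boehmer, N., J.-Y. Cai, P. Faliszewski, A.~Z. Fan, {\L}. Janeczko, A. Kaczmarczyk, and T. W\c{a}s (2023) ``Properties of position matrices and their elections,'' in \textit{Proceedings of AAAI 2023}. Full version: arXiv:2303.02538.

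\bibitem[Condorcet(1785)]{condorcet1785}
Condorcet, Marquis de (1785) \textit{Essai sur l'application de l'analyse \`a la probabilit\'e des d\'ecisions rendues \`a la pluralit\'e des voix}, Paris: Imprimerie Royale.

\bibitem[Even et~al.(1976)]{even1976}
Even, S., A. Itai, and A. Shamir (1976) ``On the complexity of timetable and multicommodity flow problems,'' \textit{SIAM Journal on Computing}, 5, 691--703.

\bibitem[Feige(1998)]{feige1998}
Feige, U. (1998) ``A threshold of $\ln n$ for approximating set cover,'' \textit{Journal of the ACM}, 45, 634--652.

\bibitem[Fiala(2003)]{fiala2003}
Fiala, J. (2003) ``NP completeness of the edge precoloring extension problem on bipartite graphs,'' \textit{Journal of Graph Theory}, 43, 156--160.

\bibitem[Fishburn(1974)]{fishburn1974}
Fishburn, P.~C. (1974) ``Paradoxes of voting,'' \textit{American Political Science Review}, 68, 537--546.

\bibitem[K\H{o}nig(1916)]{konig1916}
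K\H{o}nig, D. (1916) ``\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre,'' \textit{Mathematische Annalen}, 77, 453--465.

\bibitem[Saari(1989)]{saari1989}
Saari, D.~G. (1989) ``A dictionary for voting paradoxes,'' \textit{Journal of Economic Theory}, 48, 443--475.

\bibitem[Szufa et~al.(2020)]{szufa2020}
Szufa, S., P. Faliszewski, P. Skowron, A. Slinko, and N. Talmon (2020) ``Drawing a map of elections in the space of statistical cultures,'' in \textit{Proceedings of AAMAS 2020}.

\bibitem[Vygen(1995)]{vygen1995}
Vygen, J. (1995) ``NP-completeness of some edge-disjoint paths problems,'' \textit{Discrete Applied Mathematics}, 61, 83--90.

\end{thebibliography}

\end{document}
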